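\documentclass[aps,pra,nofootinbib,preprint,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\newcommand{\ve}{\varepsilon}
\newcommand{\ez}{\hat{\bf z}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\title{The Largest Heat Production by Axions in a Given Amount of Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a magnetic field $B_0$, dark matter axions of mass $m_a$ and energy density $\rho_a$ heat the bulk of a good conductor at a rate inversely proportional to its conductivity $\sigma$. Cavities and wire arrays give a rate proportional to $\sqrt\sigma$. We determine the best that any shape can do inside a long cylindrical field region. Energy conservation limits the heat per unit volume of conductor to $\sigma g_{a\gamma\gamma}^2B_0^2\rho_a/m_a^2$, apart from an edge term independent of the material. We prove that this limit is the exact supremum for a Drude conductor in a wide cylinder, for all filling fractions up to about one quarter, however large $\sigma$ is. It exceeds the bulk value by the factor $(\sigma/m_a)^2$. The optimal bodies are coaxial shells cut by graded transverse gaps, in which screening, skin effect and radiation are all absent in the limit of fine slicing.

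We prove also that the largest heat is linear in $\sigma$ for a cylinder of any radius, and that fine subdivision of the conductor is necessary for this law. For a semiconductor in a cylinder of radius 10 cm, our lower bound is $6\times10^7$ times the bulk value, and more than ten times the heat in a resonant cavity of the same material.
\end{abstract}
\maketitle

\section{Basics}

If the dark matter consists of axions, a static magnetic field is accompanied by a weak electric field oscillating at the frequency $\omega=m_a$ \cite{sikivie83}. A conductor placed in the field is then heated. Brevik and Chaichian \cite{brevik22} estimated this heat for a long solid cylinder in an axial field. Per unit volume, and averaged over time, their result is
\begin{equation}
q_{\rm bulk}=\frac{g_{a\gamma\gamma}^2B_0^2\rho_a}{\sigma}. \label{bulk}
\end{equation}
The conductivity stands in the denominator because the conductor screens the electric field, as was noticed earlier for the primordial plasma \cite{ahonen96}.

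For a general homogeneous medium the absorption is proportional to $\im(-1/\ve)$ \cite{berlin24}. The surface currents have been calculated \cite{kishimoto22}, and for a thick solid cylinder Iwazaki \cite{iwazaki25} finds that a poor conductor does best. More heat is obtained by shaping a good conductor into a resonator, such as a cavity \cite{sikivie83} or a wire array \cite{lawson19}. The quality factor, and with it the heat, is then inversely proportional to the skin depth and grows as $\sqrt\sigma$. This remains so when the wire radius is optimized \cite{balafendiev22}.

Two kinds of upper bounds are known. Sum rules restrict the power integrated over the axion mass \cite{lasenby21,chaudhuri21}, but not the power at one mass. In optics, Miller {\it et al.} \cite{miller16} bounded the absorption per unit volume at one frequency in terms of $|\chi|^2/\im\chi$, where $\chi$ is the susceptibility. Their bound is approached by isolated particles much smaller than the wavelength. For an extended good conductor in a plane wave it is far out of reach, because the induced currents radiate \cite{kuang20,gustafsson20}.

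We will show that for axions this material bound is reached, by bodies many wavelengths across that fill a quarter of the field region. To our knowledge no such attainability result has been given before. It determines the largest heat that a given amount of conductor can produce.

We begin with the formalism, in Heaviside-Lorentz units with $\hbar=c=1$. As in Ref.~\cite{brevik22}, the axion is a prescribed uniform field $a_0e^{-i\omega t}$, with $\rho_a=\frac12m_a^2|a_0|^2$, and the static field is $B_0\ez$ in the infinite cylinder $r<R$. Matter is linear, local and nonmagnetic. From now on lengths are measured in units of $1/\omega$. To first order in the coupling, the electric field in $r<R$ obeys
\begin{equation}
\nabla\times\nabla\times{\bf E}-\ve{\bf E}=-E_0\ez,\qquad E_0=-g_{a\gamma\gamma}a_0B_0 . \label{wave}
\end{equation}
We choose the phase of $a_0$ such that $E_0>0$. In the absence of matter the solution is
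\begin{equation}
{\bf E}_a=E_0\,[1+c_BJ_0(r)]\,\ez . \label{Ea}
\end{equation}
The second term is the wave emitted by the edge of the field region. We have $c_B=0$ if the static field is uniform everywhere. If it ends abruptly at $r=R$, matching to an outgoing wave gives $c_B=-\frac{i\pi}{2}RH_1^{(1)}(R)$. All results below hold for arbitrary $c_B$.

A {\it body} is a measurable set $M$ in $r<R$, filled with one material of susceptibility $\chi=\ve-1$, $\im\chi>0$, and surrounded by vacuum. We take it periodic in $z$, with any period that is not a multiple of the wavelength $2\pi$. Integrals over $M$, and the norm $\|\cdot\|$ of $L^2(M)$, are taken per unit length. Thus $A=\int_M1$ is the mean cross section of the material. Write
\begin{equation}
\frac1\chi=-\nu-i\kappa,\qquad \sigma_*=\frac1\kappa=\frac{|\chi|^2}{\im\chi}. \label{material}
\end{equation}
We call the material a {\it conductor} if $0\le\nu<1$. An Ohmic conductor, $\chi=i\sigma/\omega$, has $\nu=0$ and $\sigma_*=\sigma$. A Drude conductor below its plasma frequency has $\nu=\omega^2/\omega_p^2$, and $\sigma_*$ is then exactly the static conductivity.

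The polarization ${\bf p}=\chi{\bf E}$ satisfies
\begin{equation}
(\chi^{-1}-G)\,{\bf p}={\bf E}_a\quad\text{on }M, \label{vie}
\end{equation}
where $G$ is the outgoing vacuum Green operator, with Fourier multiplier $(1-{\bf k}{\bf k}^T)/(k^2-1-i0)$. This operator is bounded on $L^2(M)$ and reciprocal, $\int{\bf p}_1\cdot G{\bf p}_2=\int{\bf p}_2\cdot G{\bf p}_1$. On axial sources independent of $z$ it acts by convolution with $\frac i4H_0^{(1)}$ in the plane. The total radiated power is at least the power in the axisymmetric wave with $k_z=0$, so that
\begin{equation}
\im\!\int_M{\bf p}^*\cdot G{\bf p}\ \ge\ \frac14\Big|\int_MJ_0\,p_z\Big|^2. \label{rad}
\end{equation}
In particular, $\chi^{-1}-G$ has an inverse of norm at most $1/\kappa$, and Eq.~(\ref{vie}) has a unique solution. The current density is ${\bf J}=-i{\bf p}$, and the mean heat per unit time and length is
\begin{equation}
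Q=\tfrac12\kappa\|{\bf p}\|^2. \label{heat}
\end{equation}

Let $Q_{\max}(A,R)$ be the supremum of $Q$ over all bodies with mean cross section at most $A$, and let $Q_{\max}(R)=Q_{\max}(\pi R^2,R)$. The results will be expressed through
\begin{equation}
q_0=\tfrac12\sigma_*E_0^2=\sigma_*\frac{g_{a\gamma\gamma}^2B_0^2\rho_a}{m_a^2},\qquad Q_e=\tfrac12|c_B|^2E_0^2 . \label{q0}
\end{equation}
The edge term $Q_e$ does not depend on the material. For an abrupt edge it grows only linearly with $R$.

\section{Axion-generated currents in a sliced conductor. Maximum Joule heating}

\subsection{Statement of the results}

Put
\begin{equation}
f_*=\frac{4}{3(\pi+2)}=0.259\ldots,\qquad \Delta_N=2^{-2^N}.
\end{equation}

\noindent{\it Theorem 1.~~} There is an absolute constant $C$ with the following property. For every conductor, every integer $N\ge0$, every $R\ge8N+C$, and every
\begin{equation}
A\le(1-\nu)f_*\,\pi(R-8N-C)^2, \label{range}
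\end{equation}
one has
\begin{equation}
(1-C\Delta_N)\,q_0A\ \le\ Q_{\max}(A,R)\ \le\ q_0A+2Q_e. \label{main}
\end{equation}
If $\Delta_N\le\nu$, the term $C\Delta_N$ may be omitted. In a uniform field one then has the equality
\begin{equation}
Q_{\max}(A,R)=\sigma_*\frac{g_{a\gamma\gamma}^2B_0^2\rho_a}{m_a^2}\,A. \label{exact}
\end{equation}

\medskip
For a Drude conductor, $N=6$ suffices for Eq.~(\ref{exact}) whenever $\omega/\omega_p\ge3\times10^{-10}$. Since $f_*>1/4$, the theorem also fixes the unrestricted maximum $Q_{\max}(R)$ within a factor of four, when $\nu$ is small and $R$ is large. The second result covers narrow cylinders as well, and its constants are explicit.

\medskip
\noindent{\it Theorem 2.~~} For every conductor,
\begin{equation}
Q_{\max}(R)\ \ge\ (1-\nu)\,q_0\times\begin{cases}\max\{0.9,\ R^2/250\},&R\ge5,\\ 0.75\,(R/5)^6,&R<5.\end{cases} \label{allR}
\end{equation}

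We first derive the upper bounds. We then show how a solution of a lossless scalar problem can be turned into a body, and finally construct the solutions that are needed.

\subsection{Upper bounds}

Multiply Eq.~(\ref{vie}) by ${\bf p}^*$, integrate, and take the imaginary part. With $X=|\int_MJ_0p_z|$, Eqs.~(\ref{Ea}) and (\ref{rad}) give
\begin{equation}
2Q\ \le\ E_0\,\im\!\int_Mp_z+|c_B|E_0X-\tfrac14X^2\ \le\ E_0\,\im\!\int_Mp_z+2Q_e . \label{balance}
\end{equation}
Completing the square, we find
\begin{equation}
\frac{\|{\bf J}-\sigma_*E_0\ez\|^2}{2\sigma_*}=Q-E_0\,\im\!\int_Mp_z+q_0A\ \le\ q_0A+2Q_e-Q. \label{square}
\end{equation}
This proves the upper bound in Eq.~(\ref{main}). It is the argument of Ref.~\cite{miller16}, with the edge wave treated separately. Equation (\ref{square}) shows also that a body close to the bound carries the unscreened current $\sigma_*E_0\ez$ throughout the material, in the mean square sense.

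For small $R$ we write instead $1+c_BJ_0=(1-J_0)+(1+c_B)J_0$ and use $0\le1-J_0\le r^2/4$. The same steps give $Q\le q_0\pi R^6/48+|1+c_B|^2E_0^2$. Thus, in the limit of large $\sigma_*$, neither the power of $\sigma_*$ nor the powers of $R$ in Eq.~(\ref{allR}) can be improved.

\bigskip
\noindent{\it The need for subdivision.~~} Suppose that $\re\ve\le\frac14\im\ve$, and let $\delta=1/\im\sqrt\ve$ be the skin depth. Let $M_s$ be the part of $M$ within distance $3\delta$ of the vacuum, and $A_s$ its mean cross section. We claim that every body satisfies
\begin{equation}
\sqrt Q\ \le\ \sqrt{Q_b}+2\sqrt{q_0A_s}+\sqrt{Q_e},\qquad Q_b=\tfrac12\im(-1/\ve)\,E_0^2A . \label{skin}
\end{equation}

In the interior of $M$, the function $F=E_z-E_0/\ve$ obeys $(\nabla^2+\ve)F=0$. Its mean over a sphere of radius $3\delta$ is therefore its central value times $\sin\zeta/\zeta$, with $\zeta=3\delta\sqrt\ve$. Our assumption implies $\im\sqrt\ve\ge0.61|\ve|^{1/2}$, whence $|\sin\zeta/\zeta|\ge0.61\sinh(3)/3>2$. At each point of $M\setminus M_s$, then, $|F|$ is at most half its spherical mean. Integration gives $\int_{M\setminus M_s}|F|\le\frac12\int_M|F|$, that is, $\int_M|F|\le2\int_{M_s}|F|$.

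Insert $p_z=\chi E_0/\ve+\chi F$ in Eq.~(\ref{balance}), and put $Q_s=q_0A_s$. Using the Schwarz inequality and $Q_b=\frac12\kappa|\chi/\ve|^2E_0^2A$, we obtain
\begin{equation}
Q-Q_b-Q_e\le E_0\sqrt{A_s}\,\|{\bf p}\|+|\chi/\ve|E_0^2A_s\le2\sqrt{QQ_s}+2\sqrt{Q_bQ_s}.
\end{equation}
Hence $(\sqrt Q-\sqrt{Q_s})^2\le(\sqrt{Q_b}+\sqrt{Q_s})^2+Q_e$, and Eq.~(\ref{skin}) follows.

For a good Ohmic conductor $Q_b/A$ is the bulk heat (\ref{bulk}). For any fixed piecewise smooth shape $A_s=O(\delta)$, so that $Q=O(\sqrt\sigma)$. A heat of order $q_0A$ requires a finite fraction of the material to lie within a few skin depths of a surface.

\subsection{Slicing the conductor}

A {\it profile} is a real function $w$ in the plane, vanishing for $r\ge R$, such that $P=-\nabla^2w$ is square integrable and
\begin{equation}
w=\eta P,\qquad-\beta\le\eta({\bf x})\le1,\qquad\beta=\frac{\nu}{1-\nu}. \label{profile}
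\end{equation}
We set $\eta=1$ where $P=0$. To the profile we attach the local filling fraction
\begin{equation}
\phi=(1-\nu)(1-\eta),
\end{equation}
which lies between 0 and 1. Then
\begin{equation}
\phi P=-(1-\nu)(\nabla^2+1)w. \label{source}
\end{equation}
This is a nonradiating source, of the standard form \cite{devaney73}. Its field is $(1-\nu)w$, and partial integration gives
\begin{equation}
\int\phi PJ_0\,d^2x=0,\qquad\int\phi P\,d^2x=-(1-\nu)\int w\,d^2x. \label{moments}
\end{equation}

\medskip
\noindent{\it Lemma.~~} For every nonzero profile and every $A>0$,
\begin{equation}
Q_{\max}(A,R)\ge q_0K_w\min\Big\{1,\frac A{A_w}\Big\},\qquad A_w=\int\phi\,d^2x,\quad K_w=\frac{(\int\phi P\,d^2x)^2}{\int\phi P^2\,d^2x}. \label{lemma}
\end{equation}

\noindent{\it Proof.~~} We use laminates \cite{milton02}, but need no homogenization theorem. Fix $t$ with $0<t<\min\{1,A/A_w\}$. The function $\psi=t\phi+(1-t)(1-\nu)$ satisfies $t\phi<\psi\le1$ and
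\begin{equation}
(1-\psi)P=\nu P+u,\qquad u=t(1-\nu)w. \label{psi}
\end{equation}
Let $\{\cdot\}$ denote the fractional part. For an integer $n$, put $\phi_n=\psi$ where $\{nr\}<t\phi/\psi$, and $\phi_n=0$ elsewhere. As $n\to\infty$, $\phi_n$ tends to $t\phi$ when tested against any integrable function. Since $H_0^{(1)}$ is locally square integrable, the field $u_n=\frac i4H_0^{(1)}*(\phi_nP)$ tends to $u$ uniformly in $r\le R$.

Now slice the material with pitch $d<\pi$:
\begin{equation}
M=\big\{({\bf x},z):\ \{z/d\}<\phi_n({\bf x})\big\}. \label{body}
\end{equation}
For large $n$ the mean cross section of $M$ is less than $A$. Consider the real trial field
\begin{equation}
{\bf e}=P\,1_M\ez=\phi_nP\ez+f\ez,\qquad f=\sum_{l\ne0}f_l({\bf x})e^{2\pi ilz/d}.
\end{equation}
The functions $f_l$ do not depend on $d$, and $\sum_l\int|f_l|^2d^2x<\infty$. The multiplier of $G+1$, applied to $\ez$, has the length
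\begin{equation}
\frac{|k^2\ez-k_z{\bf k}|}{k^2-1}=\frac{k\,k_\perp}{k^2-1},\qquad k_z=\frac{2\pi l}{d}.
\end{equation}
This is at most $4/3$, and tends to zero with $d$ at fixed $l$ and $k_\perp$. By the Parseval relation and dominated convergence, $\|(G+1)f\ez\|\to0$ as $d\to0$.

On $M$ we have $f=(1-\psi)P$. Equation (\ref{psi}) therefore gives
\begin{equation}
G{\bf e}=-\nu{\bf e}+(u_n-u)\ez+(G+1)f\ez\quad\text{on }M.
\end{equation}
Let first $d\to0$ and then $n\to\infty$. The last two terms tend to zero in norm. By reciprocity and Eq.~(\ref{vie}),
\begin{equation}
\Big|\int_M{\bf e}\cdot{\bf E}_a\Big|=\Big|\int_M{\bf p}\cdot(\chi^{-1}-G){\bf e}\Big|\le\big[\,|\chi^{-1}+\nu|\,\|{\bf e}\|+o(1)\big]\,\|{\bf p}\|. \label{recip}
\end{equation}
In the same limit $\|{\bf e}\|^2\to t\int\phi P^2$, and by Eq.~(\ref{moments}) the left side tends to $tE_0|\int\phi P|$. As $|\chi^{-1}+\nu|=\kappa$, Eq.~(\ref{heat}) yields $Q_{\max}(A,R)\ge tq_0K_w$. Letting $t$ increase to its upper limit proves the lemma.

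\medskip
A semiconductor may have $\re\chi>0$ because of its lattice permittivity. We can then use the bodies designed for $\nu=0$. The factor in Eq.~(\ref{recip}) becomes $|\chi|^{-1}$, so all lower bounds hold with $\nu=0$ and with $q_0$ replaced by $\frac12\im\chi\,E_0^2$. This is smaller than $q_0$ only by the factor $1+(\re\chi/\im\chi)^2$.

\subsection{A wall of finite thickness. Proof of Theorem 2}

A profile must vanish together with its gradient at the edge of its support. We arrange this by means of infinitely many quarter-wave layers of finite total thickness. Layers accumulating in this way are familiar from counterexamples to unique continuation \cite{plis63}.

Let $w$ be radial, with $w(b)=0$ and $w'(b)=s>0$. Put $\xi=\ln(r/b)$, so that $P=-w_{\xi\xi}/r^2$. Choose $k>0$, and let
\begin{equation}
k_n=3^nk,\qquad S_n=(-\tfrac13)^n\,bs,\qquad n=0,1,\ldots
\end{equation}
We continue $w$ by a sequence of arches. The $n$th arch starts from zero with $w_\xi=S_n$. It obeys $w_{\xi\xi}=-k_n^2w$ up to its extremum $S_n/k_n$, and then $w_{\xi\xi}=-(k_n/3)^2w$ until $w$ vanishes again. The final slope is $-S_n/3=S_{n+1}$, as required. The arch has the length $2\pi/k_n$ in $\xi$, and on it
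\begin{equation}
\int w\,d\xi=\frac{4S_n}{k_n^2},\qquad\int w_{\xi\xi}^2\,d\xi=\frac{7\pi}{27}k_nS_n^2. \label{arch}
\end{equation}
The arches end at $r=b\,e^{3\pi/k}$, where $w$ and $w'$ tend to zero. Beyond this radius we put $w=0$. Summing over $n$ and using $r\ge b$, we get
\begin{equation}
\int_{\rm wall}P^2\,d^2x\le\frac{7\pi^2}{9}\,ks^2. \label{wall}
\end{equation}
In each layer $\eta$ equals $(r/k_n)^2$ or $(3r/k_n)^2$. Condition (\ref{profile}) thus holds, with $\phi\le1-\nu$, provided that the local wave number is at least $r$.

To prove Theorem 2, take $w=-J_0(r)$ up to the first zero $b=2.4048\ldots$ of $J_0$. This core is empty, since $\eta=1$ there. With $s=J_1(b)$ it has $\int w\,d^2x=-2\pi bs$ and $\int P^2d^2x=\pi b^2s^2$. Attach the wall with $k=13$. The first arch ends at $r<3.90<13/3$, and the whole wall ends at $r<4.97$. All later wave numbers are at least 13, so $w$ is a profile for $R=5$.

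Only the even arches are positive. Hence, by Eq.~(\ref{arch}),
\begin{equation}
\int_{\rm wall}w\,d^2x\le2\pi bs\,\frac4{169}\Big(3.90^2+\frac{25}{728}\Big)<0.361\times2\pi bs .
\end{equation}
Equations (\ref{moments}) and (\ref{wall}) now give
\begin{equation}
\frac{K_w}{1-\nu}\ge\frac{(0.639\times2\pi b)^2}{91\pi^2/9}>0.9 . \label{K}
\end{equation}

For $R\ge5$, take a maximal family of disjoint discs of radius 5 in $r<R$. The doubled discs cover $r<R-5$, so their number is at least $\max\{1,(R-5)^2/100\}\ge R^2/225$. The sum of the translated profiles is again a profile, and $K_w$ is multiplied by the number of discs.

For $R<5$ we use $w(5r/R)$. This multiplies $\eta$ by $(R/5)^2$ and preserves Eq.~(\ref{profile}). The core is no longer empty, so $\pi b^2$ must be added to the denominator in Eq.~(\ref{K}). The quotient still exceeds 0.75, and it scales as $R^6$. The lemma now gives Eq.~(\ref{allR}).

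\subsection{Uniform current. Proof of Theorem 1}

If $P=1$ wherever $\phi>0$, then $K_w=A_w$, and the lemma gives $Q_{\max}(A,R)\ge q_0A$ for all $A\le A_w$. We therefore seek a radial, continuously differentiable $w$ that alternates between two equations,
\begin{align}
w''+w'/r&=-1,\quad-\beta\le w\le1&&\text{(shells)}, \label{shell}\\
w''+w'/r&=-w&&\text{(vacuum)}. \label{vac}
\end{align}
In a shell $\phi=(1-\nu)(1-w)$. For $\nu=0$ the shell is thus a stack of washers, separated by gaps of relative width $w(r)$. We will use the identities
\begin{equation}
(w'^2+2w)'=-2w'^2/r\ \ \text{(shells)},\qquad(w'^2+w^2)'=-2w'^2/r\ \ \text{(vacuum)}. \label{energy}
\end{equation}
All constants implied by $O(\cdot)$ below are absolute.

\bigskip
\noindent{\it The interior.~~} Start with the central shell $w=1-r^2/4$, $r\le2$. It ends at a zero with slope $-1$. Suppose in general that a shell ends at $r=a$ with $w=0$ and $w'=-h<0$, where
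\begin{equation}
a=2,\ h=1\qquad\text{or}\qquad a>5,\ \ \tfrac35<h^2\le1. \label{induct}
\end{equation}
We continue in vacuum through the negative half-wave. We begin the next shell at the first subsequent point where $w'^2+2w=1$, and end it at the next zero of $w$.

Let us check that this rule can be repeated indefinitely. In vacuum, $y=\sqrt r\,w$ obeys $y''+Vy=0$ with $V=1+1/(4r^2)$. By Sturm comparison the negative half-wave has a length between $\pi/\sqrt{V(a)}>3$ and $\pi$, and the following crest of $y$ lies at $r<a+3\pi/2$. Since $V$ decreases, $y^2+y'^2/V$ increases. At that crest, therefore,
\begin{equation}
w^2\ge\frac{ah^2}{V(a)\,(a+3\pi/2)}>\frac14 .
\end{equation}
Indeed, the fraction exceeds 0.28 in the first case of Eq.~(\ref{induct}), and 0.30 in the second. So $w'^2+2w$ would exceed 1 at the maximum of the vacuum solution. At the upward zero it is less than 1, by Eq.~(\ref{energy}). The entry point thus exists. It lies at $r>5$, and $w$ and $w'$ are positive there.

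In the shell $rw'={\rm const}-r^2/2$, so $w$ rises once and then falls to zero. By Eq.~(\ref{energy}) we have $0\le w\le\frac12$ and $|w'|\le1$ throughout, and hence $\int w'^2dr\le\int|w'|\,dr\le1$. The new slope then satisfies $1\ge h^2\ge1-2/r>3/5$, with $r$ the entry radius. This restores Eq.~(\ref{induct}).

Next we count the material. We have just seen that $h^2=1-O(1/r)$. By Eq.~(\ref{energy}), $w'^2+w^2=1-O(1/r)$ at the next entry point. There this quantity equals $(1-w)^2$, so the shell begins with $w=O(1/r)$ and $w'=1-O(1/r)$. As $w'$ decreases between the upward zero and the entry point, these two points are a distance $O(1/r)$ apart. The vacuum interval consequently has the length $\pi+O(1/r)$.

Inside the shell $w''=-1+O(1/r)$. Thus $w=x-x^2/2+O(1/r)$, with $x$ the distance from the entry point. The shell has the width $2+O(1/r)$, and $\int(1-w)\,dr=\frac43+O(1/r)$. Summing up to the end $r_0$ of any shell, we obtain
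\begin{equation}
\int_{{\rm shells},\ r<r_0}(1-w)\,d^2x=f_*\pi r_0^2+O(r_0). \label{count}
\end{equation}
We stop at the last such $r_0\le R-8N-13$. The cycles have bounded length, so $r_0=R-8N-O(1)$.

\bigskip
\noindent{\it The mirror.~~} Beyond $r_0$ we change the rule. A shell now begins at an upward zero of $w$ and ends as soon as $w'=0$. Let the initial slope be $s\le1$. Since $w''\le-1$ in this shell, its width is at most $s$, and the final value of $w$ is at most $s^2/2$. In the vacuum that follows, $(w'^2+w^2)^{1/2}\le s^2/2$, and the next upward zero comes within a distance $2\pi$.

One such stage takes less than 8 in radius and replaces $s$ by at most $s^2/2$. After $N+1$ stages, the amplitude $(w'^2+w^2)^{1/2}$ in the last vacuum interval is at most
\begin{equation}
\tau=2\Delta_N^2\le\Delta_N .
\end{equation}
This interval ends at an upward zero $b\le r_0+\pi+8(N+1)<R-1$.

\bigskip
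\noindent{\it Exact closing.~~} Suppose that $\Delta_N\le\nu$, so that $\tau\le\beta$. Begin one more shell at a radius $r_1$ between the last minimum of $w$ and the zero $b$. End it where $w'=0$, that is, at $r_2=[r_1^2+2r_1w'(r_1)]^{1/2}\le b+1$. The value $w(r_2)$ depends continuously on $r_1$. It is negative when $r_1$ is the minimum, and positive when $r_1=b$. For some $r_1$ we therefore have $w(r_2)=w'(r_2)=0$, and we put $w=0$ for $r>r_2$.

In this last shell $w$ increases from a value not below $-\beta$ to zero, so Eq.~(\ref{shell}) holds. We have obtained a profile with $K_w=A_w$. By Eq.~(\ref{count}), $A_w$ is at least the right side of Eq.~(\ref{range}) if $C$ is large enough. The lemma gives $Q_{\max}(A,R)\ge q_0A$.

\bigskip
\noindent{\it Closing in the general case.~~} For arbitrary $\nu$, including $\nu=0$, we attach at $b$ the wall of Sec.~II.D with $k=12b/\tau$. It ends at $be^{\pi\tau/4b}<b+\tau$, and all its wave numbers are at least $4b/\tau>b+\tau$. The result is thus a profile. The area of the wall is $O(b\tau)$, and so is $\int_{\rm wall}P^2$, by Eq.~(\ref{wall}). The Schwarz inequality gives the same bound for $\int_{\rm wall}|P|$.

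Let $\Sigma$ be the integral of $1-w$ over all shells. Then each of $\int\phi$, $\int\phi P$ and $\int\phi P^2$ equals $(1-\nu)[\Sigma+O(b\tau)]$. The central shell contributes $2\pi$ to $\Sigma$, and together with Eq.~(\ref{count}) this gives $b/\Sigma=O(N+1)$. Since $(N+1)\tau\le\Delta_N$, we conclude that $K_w/A_w\ge1-C\Delta_N$. Moreover $A_w\ge(1-\nu)\Sigma\ge A$, as before. The lemma gives the lower bound in Eq.~(\ref{main}), and Theorem 1 is proved.

\subsection{Terrestrial estimates}

We return to SI units and adopt the parameters of Ref.~\cite{brevik22}: $\omega=1.52\times10^{10}$~rad/s, $B_0=10$~T, $R=10$~cm, $\sigma=10^4$~S/m and $g_\gamma=0.36$. With $\theta_0$ the amplitude of the QCD angle,
\begin{equation}
E_0=g_\gamma\frac\alpha\pi\,cB_0\theta_0=2.5\times10^6\,\theta_0~{\rm V/m},\qquad\frac{\sigma}{\ve_0\omega}=7.4\times10^4,\qquad\frac{\omega R}{c}=5.07 .
\end{equation}
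Thus $q_0=3.1\times10^{16}\,\theta_0^2$~W/m$^3$. A lattice permittivity of 10 changes the bounds only by about one part in $10^8$. This cylinder is too narrow for Theorem 1, but Theorem 2 applies. The heat per unit length compares as follows.\footnote{We evaluate the formula of Ref.~\cite{brevik22} anew. The value $3\times10^5\,\theta_0$ quoted there for the current agrees with the current density in A/m$^2$. After multiplication by $\pi R^2$ the current is $1.1\times10^4\,\theta_0$~A.}

\begin{center}
\begin{tabular}{lc}
\hline\hline
 & $Q/\theta_0^2$ (W/m)\\ \hline
Bulk heating of the solid cylinder, Eq.~(\ref{bulk}) & $1.8\times10^{5}$\\
Resonant TM$_{010}$ cavity of the same material & $9.6\times10^{11}$\\
Lower bound on $Q_{\max}(R)$, Eq.~(\ref{allR}) & $1.1\times10^{13}$\\
Upper bound on $Q_{\max}(R)$, Eq.~(\ref{square}) & $9.9\times10^{14}$\\ \hline\hline
\end{tabular}
\end{center}

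For the cavity we used the standard form factor 0.69 and the unloaded quality factor $2.405\,c/(\omega\delta)\approx460$, whose product is 320. In a wide cylinder, Theorem 1 corresponds to a product $f_*\sigma/(\ve_0\omega)=1.9\times10^4$, referred to the whole field volume.

\section{Discussion}

\noindent 1. The material bound can be reached because the uniform field $E_0\ez$ does not solve the free Maxwell equations. A current that does not radiate is orthogonal to every free wave and can draw no power from it. By Eq.~(\ref{moments}), it can draw power from the axions. The gaps act as series capacitors, graded so as to cancel the inductive reactance at every point, and only the resistance is left to limit the current.

\noindent 2. The reduction of skin losses by lamination goes back to Clogston \cite{clogston51}. Optimized concentric shells \cite{kurs11} and foil stacks with built-in capacitors \cite{sullivan13} are known in radio engineering, and layered conductors have been proposed as targets for dark matter scattering \cite{prabhu22}. The new elements here are the profiles (\ref{shell})--(\ref{vac}), their closing within a finite radius, and the resulting proof that no other shape does better.

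\noindent 3. By Poynting's theorem, the heat and the radiated power together equal the work done by the effective current $g_{a\gamma\gamma}\dot a{\bf B}_0$. This work is taken from the axion field. The corresponding absorption rate $q_0/\rho_a=\sigma g_{a\gamma\gamma}^2B_0^2/m_a^2$ is what one would find by ignoring screening altogether. For a homogeneous medium that would be wrong \cite{ahonen96}, whereas for a properly sliced one it is correct. We have neglected the resulting depletion of the axions.

\noindent 4. If the static magnetic field is replaced by an electric one, a uniform axion field gives no source in Eq.~(\ref{wave}). The absence of heat found for that case in Ref.~\cite{brevik22} is therefore unaffected by the shape.

\noindent 5. Our theorems concern suprema within local electrodynamics, and the proof gives no rate of convergence in the pitch $d$. A rough estimate, which we have not proved, follows from the eddy currents in one washer: they are small if $d\ll\ve_0c/\sigma$. This length is $0.27~\mu$m for the semiconductor above, but is below the atomic scale for copper. Moreover, the sum rule of Ref.~\cite{lasenby21} restricts a heat of order $q_0\pi R^2$ to a relative mass range of order $\ve_0\omega/\sigma$. The axion line has a relative width of about $10^{-6}$, so a monochromatic treatment requires $\sigma/(\ve_0\omega)\ll10^6$. For both reasons the limit is physically relevant to moderate conductors, rather than to copper at microwave frequencies.

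\noindent 6. We have not evaluated the constant $C$, and we do not claim that $f_*$ is the largest filling fraction for which Eq.~(\ref{exact}) holds. Some restriction is necessary, since by Eq.~(\ref{skin}) a completely filled wide cylinder falls back to the bulk value. When the amount of material is free, the best heat per unit field volume of a wide cylinder lies between $(1-\nu)f_*q_0$ and $q_0$. Its exact value remains open.

\end{document}
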